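\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\bf Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\cO}{\mathcal O}

\title[Rigidity for WCOs by averaging]{Rigidity for weighted composition operators on the Fock spaces by averaging over Weyl translations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cho, Choe, Koo and Tien proved that a finite sum of weighted composition operators with distinct symbols is bounded (compact, resp.) from a Fock space $\F^p$ to another $\F^q$, $0<p,q\le\infty$, exactly when each summand is. They also characterized these properties by the action of the sum on reproducing kernels. We give a short, self-contained proof of their theorems. An exact formula recovers each summand by averaging the sum over Weyl translations, and the resulting inequality gives the rigidity for all exponents at once. No Gram matrices, Carleson measures or randomization are needed.
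\end{abstract}

\maketitle

\section{Introduction}

Write $\cO(\C)$ for the class of entire functions, and let $\alpha>0$ be a fixed parameter. For $f\in\cO(\C)$ and $0<p\le\infty$, put
$$
f^\sharp(z):=|f(z)|e^{-\frac\alpha2|z|^2}\quad\text{and}\quad \|f\|_p:=\|f^\sharp\|_{L^p},
$$
where $L^p$ refers to the area measure $dA$ on $\C$. The Fock space $\F^p$ consists of those $f$ with $\|f\|_p<\infty$; see \cite{Zhu}. We omit the usual normalizing constant, which affects none of the statements below. A {\em weight} $\psi\in\cO(\C)$, $\psi\not\equiv0$, and a {\em symbol} $\varphi\in\cO(\C)$ determine the weighted composition operator (WCO)
$$
W_{\psi,\varphi}f:=\psi\cdot(f\circ\varphi).
$$

Bounded and compact composition operators on $\F^2$ were described by Carswell, MacCluer and Schuster \cite{CMS}. Weights were added by Ueki \cite{U} and Le \cite{L}, and different exponents were treated in \cite{M,TK2}. Choe, Izuchi and Koo \cite{CIK} discovered that two composition operators cannot cancel each other's unboundedness or noncompactness, and Tien and Khoi \cite{TK1} obtained results of this kind for two WCOs. Longer unweighted sums were studied in \cite{CCK}; according to \cite{CCKT}, that argument is complete only for polynomial symbols.

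Arbitrary finite sums of WCOs were settled recently. Cho, Choe, Koo and Tien \cite{CCKT} treat all $0<p,q\le\infty$, and Lin, Lu, Yang and Zu \cite{LLYZ} treat $p=q=2$. R.~Yang and Z.~Yang \cite{YY} treat $0<p,q<\infty$ in any number of variables. The last two papers also report independent one-variable work of Tong and Yang for finite exponents, which we have not seen.

Our purpose is to give a simpler proof of the two main theorems of \cite{CCKT}. Throughout, $J:=\{1,\dots,N\}$ and
$$
T:=\sum_{j\in J}W_j,\qquad W_j:=W_{\psi_j,\varphi_j},
$$
where the sum is {\em canonical}: no weight vanishes identically and no two symbols are the same function. Let $k_w(z):=e^{\alpha\overline wz-\frac\alpha2|w|^2}$ be the normalized reproducing kernel. The {\em kernel-norm transform} of $T$, or of any other finite sum of WCOs, is
$$
\widetilde T_q(w):=\|Tk_w\|_q\in[0,\infty].
$$
As usual, $C_0$ is the space of continuous functions on $\C$ that tend to $0$ at $\infty$.

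\begin{thm}[\cite{CCKT}]\label{thm:main1}
For a canonical sum $T$ and $0<p\le q\le\infty$, the following are equivalent:
\begin{enumerate}
\item[(a)] $T:\F^p\to\F^q$ is bounded (compact, resp.);
\item[(b)] $\widetilde T_q\in L^\infty$ ($C_0$, resp.);
\item[(c)] every $W_j:\F^p\to\F^q$ is bounded (compact, resp.).
\end{enumerate}
\end{thm}

\begin{thm}[\cite{CCKT}]\label{thm:main2}
For a canonical sum $T$, $0<q<p\le\infty$ and $\frac1s=\frac1q-\frac1p$, the following are equivalent:
\begin{enumerate}
\item[(a)] $T:\F^p\to\F^q$ is bounded;
\item[(b)] $T:\F^p\to\F^q$ is compact;
\item[(c)] $\widetilde T_q\in L^s$;
\item[(d)] every $W_j:\F^p\to\F^q$ is bounded;
\item[(e)] every $W_j:\F^p\to\F^q$ is compact.
\end{enumerate}
\end{thm}

The proof in \cite{CCKT} handles constant symbols separately and quotes the single-operator theory. For $q<p$ it uses Gram matrices, perturbed dual systems, Khinchine's Inequality and duality. The shortest earlier argument known to us is that of \cite{YY}, whose theorem does not include infinite exponents or the conditions on $\widetilde T_q$. It separates the summands once by polynomial test functions and once more by differential operators. It then passes to pull-back measures and a Carleson embedding lemma, again with Khinchine's Inequality and duality when $q<p$. Both arguments reach $W_j$ through a criterion for its boundedness, and that criterion depends on the order of $p$ and $q$.

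We instead compare $W_jf$ with $T$ directly. With the Weyl translations $V_uf(z):=k_u(z)f(z-u)$, we show for affine symbols that
\begin{equation}\label{eq:main}
\|W_jf\|_q^t\le C\int_\C\|TV_uf\|_q^t\,e^{-t|u|}\,dA(u),\qquad t:=\min\{q,1\}.
\end{equation}
The exponent $p$ does not appear, and $V_u$ is an isometry of every $\F^p$. The proof therefore has only two parts.
\begin{itemize}
\item \textbf{Rigidity.} One application of the reproducing formula expresses $W_jf(z)$ as an average of the values $TV_uf(z)$ (Lemma \ref{lem:average}). This identity forces the symbols to be affine and then gives \eqref{eq:main}. The rigidity follows at once for all $p$ and $q$ (Corollary \ref{cor:rigidity}).
\item \textbf{Kernel-norm conditions.} Inequality \eqref{eq:main} also reduces the conditions on $\widetilde T_q$ to the case $N=1$. That case is essentially known \cite{U,HL,M,TK2}, but we prove it in full. The customary random signs \cite{Lu} are replaced by a lattice on which the kernels are positive.
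\end{itemize}

Several ingredients are borrowed. The interpolating polynomial in Lemma \ref{lem:average} is the one used in \cite[Theorem 4.3]{CCKT}, \cite[Lemma 3.1]{LLYZ} and \cite[Lemma 3.1]{YY}. The product and logarithmic averaging argument in Proposition \ref{prop:affine} is that of the same three papers, and goes back to \cite{L} for $N=1$. Estimate \eqref{eq:exterior} is the easy one-variable case of \cite[Lemma 3.2]{YY}. Averaging operators against Weyl translations is familiar from quantum harmonic analysis \cite{W}, and the absorption argument for $q<1$ is a classical device; see \cite{FS,P}. To our knowledge, the new points are the identity \eqref{eq:average}, the inequality \eqref{eq:main}, and the resulting reduction to one summand.

Section \ref{sec:prelim} contains the preliminaries, and Section \ref{sec:rigidity} proves \eqref{eq:main} and the rigidity. Theorems \ref{thm:main1} and \ref{thm:main2} are deduced in Sections \ref{sec:main1} and \ref{sec:main2}.

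\medskip
{\it Constants.} The letter $C$ stands for a finite positive constant whose value may change from line to line. It never depends on the test function or on the points of $\C$ under consideration.

\section{Preliminaries}\label{sec:prelim}

In this section all exponents lie in $(0,\infty]$, and $D_r(z)$ is the open disk with center $z$ and radius $r$.

\subsection{Reproducing kernels and Weyl translations}
Direct computation gives
\begin{equation}\label{eq:weyl}
k_w^\sharp(z)=e^{-\frac\alpha2|z-w|^2},\qquad (V_uf)^\sharp(z)=f^\sharp(z-u),
\end{equation}
and shows that $V_uV_v$ is a unimodular constant times $V_{u+v}$. So $V_u$ is an isometry of each $\F^p$. Since $k_w=V_w1$, the norm $\|k_w\|_p$ is independent of $w$, and
\begin{equation}\label{eq:group}
|TV_uV_vf|=|TV_{u+v}f|,\qquad |TV_uk_w|=|Tk_{w+u}|.
\end{equation}
The function $u\mapsto\|TV_uf\|_q$ is lower semicontinuous, by Fatou's Lemma if $q<\infty$ and as a supremum of continuous functions if $q=\infty$. In particular, it is measurable, and so is $\widetilde T_q$.

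The reproducing formula
\begin{equation}\label{eq:reproducing}
g(\lambda)=\frac\alpha\pi\int_\C g(u)\,e^{\alpha\lambda\overline u-\alpha|u|^2}\,dA(u)
\end{equation}
holds for every $g\in\cO(\C)$ for which the integral converges absolutely. Indeed, after the substitution $u=\lambda+\xi$ it is the mean value property of $\xi\mapsto g(\lambda+\xi)e^{-\alpha\overline\lambda\xi}$.

\subsection{Submean estimates}
Let $f\in\cO(\C)$. For each $r>0$ we have
\begin{equation}\label{eq:local}
f^\sharp(z)\le C\|f^\sharp\|_{L^p(D_r(z))}.
\end{equation}
This is trivial for $p=\infty$, and otherwise it is the submean value inequality for $|V_{-z}f|^p$ at the origin. It gives $\|f\|_\infty\le C\|f\|_p$, and hence
\begin{equation}\label{eq:nested}
\|f\|_{p_1}\le C\|f\|_p\qquad(p\le p_1\le\infty).
\end{equation}
Given $R>0$, the maximum principle and \eqref{eq:local} yield
$$
\max_{|z|\le R}|f(z)|\le\max_{|z|=R+1}|f(z)|\le C\|f^\sharp\|_{L^q(\{|z|>R\})},
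$$
and therefore
\begin{equation}\label{eq:exterior}
\|f\|_q\le C\|f^\sharp\|_{L^q(\{|z|>R\})}.
\end{equation}

\subsection{Compactness criterion}\label{sec:compact}
Call $(f_n)$ a {\em null sequence} in $\F^p$ if it is bounded in $\F^p$ and tends to $0$ locally uniformly. A bounded finite sum of WCOs $L:\F^p\to\F^q$ is compact if and only if $\|Lf_n\|_q\to0$ for every null sequence. This criterion is standard. It is sufficient because, by \eqref{eq:local}, Montel's Theorem and Fatou's Lemma, every bounded sequence in $\F^p$ has a subsequence converging locally uniformly to an element of $\F^p$. It is necessary because $Lf_n\to0$ pointwise, so that $0$ is the only possible limit point of $(Lf_n)$ in $\F^q$.

\subsection{Single operators}
The following sufficient condition holds for an arbitrary symbol.

\begin{prop}\label{prop:single}
Let $W=W_{\psi,\varphi}$ and $\frac1s=\max\{\frac1q-\frac1p,0\}$. If $\widetilde W_q\in L^s$, then $W:\F^p\to\F^q$ is bounded. If, in addition, $s<\infty$ or $\widetilde W_q(w)\to0$ as $|w|\to\infty$, then it is compact.
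\end{prop}

\begin{proof}
Since $|k_w(\zeta)|\ge e^{\frac\alpha2(|\zeta|^2-1)}$ for $w\in D_1(\zeta)$, estimate \eqref{eq:local} gives
$$
|f(\zeta)|\le C\bigl\|f^\sharp(w)k_w(\zeta)\bigr\|_{L^q(dA(w))}.
$$
Put $\zeta=\varphi(z)$, multiply by $\psi^\sharp(z)$ and take the $L^q$-norm in $z$. Interchanging the two integrals (the two suprema if $q=\infty$), we get $\|Wf\|_q\le C\|f^\sharp\widetilde W_q\|_{L^q}$. Let $p_1:=\max\{p,q\}$, so that $\frac1q=\frac1{p_1}+\frac1s$. By H\"older's Inequality and \eqref{eq:nested},
$$
\|Wf\|_q\le C\|f^\sharp\|_{L^{p_1}(\{|w|<R\})}\|\widetilde W_q\|_{L^s}+C\|f\|_p\|\widetilde W_q\|_{L^s(\{|w|\ge R\})}
$$
with $C$ independent of $R\ge0$. The choice $R=0$ proves boundedness. Along a null sequence the first term tends to $0$ for each fixed $R$. Under either additional hypothesis, the second term is uniformly small when $R$ is large. So $W$ is compact.
\end{proof}

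\section{The Symbol/Summand Rigidity}\label{sec:rigidity}

We start with the identity on which the proof rests. Put
$$
\rho_j:=\prod_{i\ne j}\frac{|\varphi_j-\varphi_i|}{1+|\varphi_j-\varphi_i|}\qquad(j\in J),
$$
with empty products equal to $1$. Observe from \eqref{eq:weyl} that
\begin{equation}\label{eq:apriori}
|W_jV_uf(z)|\le|\psi_j(z)|e^{\frac\alpha2|\varphi_j(z)|^2}\|f\|_\infty ,
\end{equation}
so the left-hand side is bounded in $u$ when $z\in\C$ and $f\in\F^\infty$ are fixed.

\begin{lem}\label{lem:average}
Let $f\in\F^\infty$, $z\in\C$ and $j\in J$. Put $w_i:=\varphi_i(z)$ and $P(u):=\prod_{i\ne j}(u+w_j-w_i)$. Then
\begin{equation}\label{eq:average}
P(0)\,W_jf(z)=\frac\alpha\pi\int_\C TV_uf(z)\,e^{\alpha(u\overline w_j-\overline uw_j)}P(u)\,e^{-\frac\alpha2|u|^2}\,dA(u).
\end{equation}
Consequently, with $C=C(\alpha,N)$,
\begin{equation}\label{eq:pointwise}
\rho_j(z)|W_jf(z)|\le C\int_\C|TV_uf(z)|\,e^{-|u|}\,dA(u).
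\end{equation}
\end{lem}

\begin{proof}
We have $W_\ell V_uf(z)=\psi_\ell(z)f(w_\ell-u)e^{\alpha\overline uw_\ell-\frac\alpha2|u|^2}$. So the summand $W_\ell$ contributes to the right-hand side of \eqref{eq:average} the term
$$
\psi_\ell(z)\cdot\frac\alpha\pi\int_\C\Bigl[f(w_\ell-u)e^{\alpha u\overline w_j}P(u)\Bigr]e^{\alpha(w_\ell-w_j)\overline u-\alpha|u|^2}\,dA(u),
$$
which converges absolutely by \eqref{eq:apriori}. The function in brackets is entire in $u$. By \eqref{eq:reproducing} with $\lambda=w_\ell-w_j$, the term equals
$$
\psi_\ell(z)f(w_j)\,e^{\alpha(w_\ell-w_j)\overline w_j}\,P(w_\ell-w_j).
$$
This is $0$ for $\ell\ne j$ and $P(0)W_jf(z)$ for $\ell=j$, which proves \eqref{eq:average}.

The factor $e^{\alpha(u\overline w_j-\overline uw_j)}$ is unimodular, and
$$
|P(u)|\le(1+|u|)^{N-1}\prod_{i\ne j}(1+|w_j-w_i|).
$$
Since $(1+|u|)^{N-1}e^{-\frac\alpha2|u|^2}\le Ce^{-|u|}$, we obtain \eqref{eq:pointwise}.
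\end{proof}

To remove the factor $\rho_j$, we need to know that the symbols are affine.

\begin{prop}\label{prop:affine}
If $\widetilde T_q\in L^s$ for some $0<q,s\le\infty$, then all the symbols are affine.
\end{prop}

\begin{proof}
For fixed $z$, the entire function $g(w):=e^{-\frac\alpha2|z|^2}\sum_j\overline{\psi_j(z)}e^{\alpha w\overline{\varphi_j(z)}}$ satisfies $g^\sharp(w)=(Tk_w)^\sharp(z)\le C\widetilde T_q(w)$. By \eqref{eq:nested}, $\|g\|_\infty\le C\|\widetilde T_q\|_{L^s}$. Thus $(Tk_w)^\sharp(z)$ is bounded on $\C\times\C$. Taking $f=k_{\varphi_j(z)}$ in \eqref{eq:pointwise} and using \eqref{eq:group}, we find
$$
\rho_j(z)|\psi_j(z)|e^{\frac\alpha2|\varphi_j(z)|^2}\le Ce^{\frac\alpha2|z|^2}\qquad(j\in J).
$$
Put $S:=\sum_j|\varphi_j|^2$ and $H:=\prod_j\bigl[\psi_j\prod_{i\ne j}(\varphi_j-\varphi_i)\bigr]$. The entire function $H$ is not identically zero, because the sum is canonical. Multiply the $N$ inequalities above. The product of all the denominators in $\rho_1,\dots,\rho_N$ is at most $(1+2\sqrt S)^{N(N-1)}\le Ce^{\frac\alpha4S}$, so
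$$
\log|H(z)|+\frac\alpha4S(z)\le\frac{N\alpha}2|z|^2+C.
$$
Choose $z_0$ with $H(z_0)\ne0$ and average over the circle $|z-z_0|=r$. The mean of $\log|H|$ is at least $\log|H(z_0)|$, so the mean of $S$ is $O(r^2)$ as $r\to\infty$. By Parseval's Identity, all Taylor coefficients of $\varphi_j$ at $z_0$ of order at least $2$ vanish.
\end{proof}

\begin{thm}\label{thm:domination}
Suppose that the symbols are affine, and let $0<q\le\infty$. Then \eqref{eq:main} holds for all $f\in\F^\infty$ and $j\in J$, with $C$ depending only on $\alpha$, $q$ and the symbols.
\end{thm}

\begin{proof}
A nonzero affine function is bounded away from $0$ near $\infty$. So there are $R,\delta>0$ such that $\rho_j(z)\ge\delta$ for all $j$ and all $|z|>R$. Fix such a point $z$ and put
$$
h(u):=e^{-|u|}|TV_uf(z)|,\qquad B:=\max_{j\in J}\,\sup_{v\in\C}\,e^{-|v|}|W_jV_vf(z)|.
$$
Then $h\le NB$, and $B<\infty$ by \eqref{eq:apriori}. Applying \eqref{eq:pointwise} to $V_vf$ and using \eqref{eq:group}, we get
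$$
e^{-|v|}|W_jV_vf(z)|\le C\int_\C|TV_{u+v}f(z)|\,e^{-|u|-|v|}\,dA(u)\le C\int_\C h\,dA
$$
for all $j$ and $v$. Hence $B\le C(NB)^{1-t}\int_\C h^t\,dA$. As $B$ is finite, it follows that
$$
|W_jf(z)|^t\le B^t\le C\int_\C|TV_uf(z)|^te^{-t|u|}\,dA(u),\qquad|z|>R.
$$
Multiply by $e^{-\frac{t\alpha}2|z|^2}$ and take the $L^{q/t}$-norm over $|z|>R$. Since $q/t\ge1$, Minkowski's Integral Inequality applies on the right, and \eqref{eq:exterior} applies to $W_jf$ on the left. The result is \eqref{eq:main}.
\end{proof}

\begin{cor}\label{cor:rigidity}
Let $0<p,q\le\infty$. If $T:\F^p\to\F^q$ is bounded (compact, resp.), then so is every $W_j$.
\end{cor}

\begin{proof}
If $T$ is bounded, then $\widetilde T_q\in L^\infty$, so the symbols are affine. Thus \eqref{eq:main} holds for $f\in\F^p\subset\F^\infty$, and $\|TV_uf\|_q\le\|T\|\|f\|_p$ gives $\|W_j\|\le C\|T\|$. Suppose that $T$ is compact and $(f_n)$ is a null sequence. Then $(V_uf_n)$ is a null sequence for each $u$, so $\|W_jf_n\|_q\to0$ by \eqref{eq:main} and dominated convergence.
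\end{proof}

For the kernel-norm conditions, take $f=k_w$ in \eqref{eq:main}. Writing $\widetilde W_{jq}(w):=\|W_jk_w\|_q$ and using \eqref{eq:group}, we obtain for affine symbols
\begin{equation}\label{eq:convolution}
\widetilde W_{jq}^{\,t}\le C\,\widetilde T_q^{\,t}*e^{-t|\cdot|}.
\end{equation}

\section{The Range $p\le q$}\label{sec:main1}

\begin{proof}[\bf Proof of Theorem \ref{thm:main1}]
The implication (c)$\implies$(a) is clear.

(a)$\implies$(b). The map $w\mapsto k_w$ is bounded and continuous into $\F^p$; the continuity follows from dominated convergence if $p<\infty$, and then from \eqref{eq:nested} if $p=\infty$. So $\widetilde T_q$ is bounded and continuous when $T$ is bounded. Also, $(k_{w_n})$ is a null sequence whenever $|w_n|\to\infty$. So $\widetilde T_q\in C_0$ when $T$ is compact.

(b)$\implies$(c). The symbols are affine by Proposition \ref{prop:affine}. By \eqref{eq:convolution}, each $\widetilde W_{jq}$ is bounded, and it tends to $0$ at $\infty$ if $\widetilde T_q\in C_0$. Now apply Proposition \ref{prop:single} with $s=\infty$.
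\end{proof}

\section{The Reverse Range $0<q<p\le\infty$}\label{sec:main2}

In this section $\frac1s=\frac1q-\frac1p$, so that $q\le s<\infty$. The only fact still missing concerns a single operator: the converse of Proposition \ref{prop:single}.

\begin{lem}\label{lem:converse}
If $W=W_{\psi,\varphi}:\F^p\to\F^q$ is bounded, then $\widetilde W_q\in L^s$.
\end{lem}

\begin{proof}
The constants in this proof depend only on $\alpha$, $p$ and $q$. Let
$$
\Lambda:=\tau(\Z+\sqrt{-1}\,\Z),\qquad\tau:=\sqrt{2\pi/\alpha}.
$$
For $\mu,\nu\in\Lambda$ we have $\alpha\operatorname{Im}(\overline\mu\nu)\in2\pi\Z$, and so $k_\mu(\nu)>0$. Given a finitely supported family $c=(c_\nu)_{\nu\in\Lambda}$ of nonnegative numbers, the function $f:=\sum_\nu c_\nu k_\nu$ therefore satisfies
$$
f^\sharp(\nu)\ge c_\nu\qquad(\nu\in\Lambda).
$$
Since $\sum_\nu e^{-\frac\alpha4|z-\nu|^2}$ is bounded in $z$, we also have $f^\sharp(z)\le C\sup_\nu c_\nu e^{-\frac\alpha4|z-\nu|^2}$. Bounding the supremum of the $p$-th powers by their sum when $p<\infty$, we see that $\|f\|_p\le C\|c\|_{\ell^p}$ in all cases.

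The disks $D_{\tau/2}(\nu)$ are disjoint. By \eqref{eq:local}, $c_\nu^q\le C\int_{D_{\tau/2}(\nu)}(f^\sharp)^q\,dA$. Moreover, $k_\nu^\sharp(\zeta)^q\le Ce^{-|\zeta-w|}$ for $w\in D_{\tau/2}(\nu)$ and $\zeta\in\C$. Hence
$$
\sum_\nu c_\nu^q\,k_\nu^\sharp(\zeta)^q\le C\int_\C f^\sharp(w)^qe^{-|\zeta-w|}\,dA(w)=C\int_\C(V_uf)^\sharp(\zeta)^qe^{-|u|}\,dA(u).
$$
Put $\zeta=\varphi(z)$, multiply by $\psi^\sharp(z)^qe^{\frac{q\alpha}2|\varphi(z)|^2}$ and integrate in $z$. This gives
$$
\sum_\nu c_\nu^q\,\widetilde W_q(\nu)^q\le C\int_\C\|WV_uf\|_q^q\,e^{-|u|}\,dA(u)\le C\|W\|^q\|c\|_{\ell^p}^q.
$$
For a finite set $F\subset\Lambda$, choose $c_\nu:=\widetilde W_q(\nu)^{s/p}$ on $F$ ($c_\nu:=1$ if $p=\infty$) and $c_\nu:=0$ off $F$. The finite number $\sigma:=\sum_{\nu\in F}\widetilde W_q(\nu)^s$ then satisfies $\sigma\le C\|W\|^q\sigma^{q/p}$, so $\sigma\le C\|W\|^s$. As $F$ is arbitrary, the same bound holds for the sum over $\Lambda$.

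For each $w\in\C$, the operator $WV_w$ is a WCO with the same norm as $W$, and its transform is $\widetilde W_q(w+\cdot)$ by \eqref{eq:group}. Thus
$$
\sum_{\nu\in\Lambda}\widetilde W_q(w+\nu)^s\le C\|W\|^s\qquad(w\in\C).
$$
Integrating over a period square of $\Lambda$ completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main2}]
The implications (e)$\implies$(b)$\implies$(a) are clear, and (a)$\implies$(d) is contained in Corollary \ref{cor:rigidity}. Since $\widetilde T_q\le C\sum_j\widetilde W_{jq}$, Lemma \ref{lem:converse} gives (d)$\implies$(c).

Finally, assume (c). The symbols are affine by Proposition \ref{prop:affine}. Since $s/t\ge1$, \eqref{eq:convolution} and Young's Inequality show that $\widetilde W_{jq}\in L^s$ for each $j$. Proposition \ref{prop:single} now gives (e).
\end{proof}

\begin{rem}
The boundedness part of Corollary \ref{cor:rigidity} uses very little about the domain. Let $X\subset\F^\infty$ be any quasi-normed space that contains the constants and on which the operators $V_u$ are uniformly bounded. If $T:X\to\F^q$ is bounded, then $\widetilde T_q\in L^\infty$ because $k_w=V_w1$. So Proposition \ref{prop:affine} and \eqref{eq:main} show that every $W_j:X\to\F^q$ is bounded.
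\end{rem}

\end{document}
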